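# Heisenberg-limited AC sensing with Floquet time crystals from product states

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Floquet time crystal can measure a resonant AC field below the shot-noise limit, but the known routes to Heisenberg scaling in such spin chains need a cat-state input or a wait that is exponential in the number $N$ of spins. We prove that neither is necessary. A nearest-neighbor chain under a strictly periodic drive, started in a product state, attains any prescribed fraction of the Heisenberg limit after $O(N)$ periods, which is the optimal order. It keeps this precision for $e^N$ periods under polynomially small control errors, and it can be read out on a single spin.

---

A periodically driven spin system can oscillate at a multiple of the drive period and keep doing so when the drive is perturbed. Such Floquet time crystals (FTCs) [1] have been observed on several platforms [2].

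Iemini, Fazio and Sanpera proposed using this rigid oscillation to measure AC fields [3]. For a disordered kicked Ising chain in a separable state, they found numerically that the quantum Fisher information (QFI) exceeds the standard quantum limit (SQL). It grows as $Nt^{2\beta(t)}$, with $\beta>1$, over times exponential in $N$. Other FTC sensors [4] and an experiment [5] followed. Tsypilnikov, Fibger and Iemini explained the enhancement through paired cat states [6]. In their theory a cat input has Heisenberg scaling $N^2t^2$ from the outset. A polarized input within one pair peaks at about half of the cat value, after an exponentially long tunneling time. Its near-optimal readout is the parity of all spins [7].

Faster routes from product states use additional resources, such as adiabatic ramps [8,9], a transverse field switched between the stages of the protocol [10], or a central spin coupled to all others [11]. For time-independent local Hamiltonians and separable inputs, a shot-noise limit has been claimed at all times [12].

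Here we show that a short-range FTC can reach the Heisenberg limit without these resources. Rotating one edge spin creates a superposition of no domain wall and one domain wall. The wall crosses the chain and reverses it, as in the quantum domino [13,10]. We make it stay near the far end without changing the drive, and we control the dynamics for exponentially long times. The onset time drops from exponential to linear in $N$, and the prefactor approaches its ultimate value. For the exact Hamiltonian of Ref. [3], longitudinal fields included, we obtain the same precision after $O(N^3)$ periods. All proofs are in the Supplemental Material.

***The model.*** We set the drive period to one and consider the open chain

$$
H_s=\sum_{i=1}^{N-1}\big(J_iZ_iZ_{i+1}+J_i'Y_iY_{i+1}\big)+\sum_{i=1}^N\Big[b_i^xX_i+b_i^zZ_i-\frac{\phi}{2}\sum_{n\ge1}\delta(t-n)X_i\Big],\tag{1}
$$

where $X_i,Y_i,Z_i$ are Pauli operators. For $J_i'=0$ this is the Hamiltonian of Ref. [3]. The resonant signal adds $V=\frac h2\sin(\pi t)M$, with $M=\sum_iZ_i$, and $h$ is to be estimated.

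We work near $\phi=\pi$ and $J_i=J$, where $J>0$ is fixed and $\sin 2J\neq0$. The initial state is the product state

$$
|\psi\rangle=e^{-i\pi Y_1/4}|\Omega\rangle,\qquad|\Omega\rangle=\bigotimes_i\Big(\cos\tfrac{\theta_i}{2}|{\uparrow}\rangle+\sin\tfrac{\theta_i}{2}|{\downarrow}\rangle\Big),\tag{2}
$$

with small tilts $\theta_i$. Write $|j\rangle=|{\downarrow}^j{\uparrow}^{N-j}\rangle$, so that $|0\rangle$ has no wall and $|j\rangle$ has a wall on bond $j\ge1$. Without tilts, $|\psi\rangle=(|0\rangle+|1\rangle)/\sqrt2$.

Interrogation times $t$ are integers. Constants $C,c>0$ depend only on $J$, and $C_\delta,c_\delta>0$ also depend on an accuracy $\delta>0$. The size $N$ exceeds a threshold that depends on the same quantities.

***Sensing and quantum Fisher information.*** The QFI $F_h$ bounds the uncertainty after $\nu$ runs by $\Delta h\ge(\nu F_h)^{-1/2}$. In the frame that follows the ideal spin flips,

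$$
F_h(t)=F_{\rm HL}\,{\rm var}_\psi(\bar m),\qquad F_{\rm HL}=\Big(\frac{2Nt}{\pi}\Big)^2,\qquad\bar m=\frac{\pi}{2Nt}\int_0^t|\sin\pi s|\,M(s)\,ds.\tag{3}
$$

No state or control exceeds the Heisenberg limit $F_{\rm HL}$ [14]. The SQL is $F_{\rm HL}/N$.

Locality gives a second limit, by the argument of Ref. [15]. If $|b_i^x|,|J_i'|,|\pi-\phi|\le\epsilon$, then for all $J_i,b_i^z,h$ and every separable input,

$$
F_h(t)\le CNt^2(1+\epsilon t).\tag{4}
$$

Heisenberg scaling therefore requires $t\gtrsim N/\epsilon$. For the logarithmic light cone of a many-body localized chain, the same argument gives $F_h\le CNt^2\log t$. An early onset thus requires leaving the localized regime.

***Case with $\phi=\pi$, $b_i^z=0$, $h\to0$.*** We use the factorizing XY couplings [16]

$$
J_j=w_j\,{\rm ch}_j{\rm ch}_{j+1},\qquad J_j'=w_j\,{\rm sh}_j{\rm sh}_{j+1},\qquad b_j^x=(w_{j-1}+w_j)\,{\rm ch}_j{\rm sh}_j.\tag{5}
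$$

Here ${\rm ch}_j=\cosh\mu_j$, ${\rm sh}_j=\sinh\mu_j$ and $w_0=w_N=0$. The state $|\Omega\rangle$ with $\sin\theta_j=\tanh\mu_j$ is then exactly stationary between kicks. A single wall hops freely, with amplitudes that we can prescribe.

We couple the first bond weakly to one extended mode of the bulk, as in spin-chain state transfer [17]. That mode is coupled in turn to $K-2$ slow bonds at the far end. The couplings are chosen so that, on time average, the wall populates these $K$ modes equally. It then spends a fraction $1-2/K$ of the time at the far end, where almost the whole chain is reversed.

*Result 1. For every $\delta>0$ there are couplings (5), bounded by $2J$, and a product state (2) such that*

$$
F_{h\to0}(t)\ge(1-\delta)F_{\rm HL}\qquad\text{for all }t\ge C_\delta N.\tag{6}
$$

*There is an integer $\tau\le C_\delta N$ such that, whenever $t$ is also a multiple of $\tau$, measuring spin 1 alone gives a Fisher information of at least $(1-\delta)F_{\rm HL}$.*

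By Eqs. (3) and (4), the prefactor and the order of the onset time are both optimal. Cutting the chain into independent blocks of length proportional to $t$ gives $F_h\ge cNt^3$ for $C\le t\le N$. The best QFI from separable inputs at a given time is therefore of order $Nt^2\min(N,t)$. In the notation of Ref. [3], the optimal exponent before saturation is $\beta=3/2$.

Without kicks, the same proof gives $F_h\ge(1-\delta)N^2t^2$ for a static field $hM/2$ and a time-independent nearest-neighbor Hamiltonian. The shot-noise limit of Ref. [12] thus holds at fixed $t$ as $N\to\infty$, but it does not hold uniformly in time.

***General case.*** Without interactions, a kick error $\eta$ spoils the spin echo after about $1/\eta$ periods. In the FTC it only dresses the two branches, and the magnetization of $|\Omega\rangle$ keeps alternating for exponentially long times.

*Result 2. Change $\phi$ and every $J_i,J_i',b_i^x$ of Result 1 arbitrarily, each by at most $c_\delta/N$. Then Eq. (6) still holds for $C_\delta N\le t\le e^N$.*

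The single-spin readout also survives. For any $P\le e^N$ larger than a suitable constant times the onset time, it achieves the bound at no fewer than $c_\delta P$ of the times $t\le P$. These times and the measurement axis depend on the actual couplings and must be calibrated.

Engineered couplings are needed only for the prefactor and the readout. In a uniform chain the wall spreads, its branch has zero average magnetization, and ${\rm var}(\bar m)$ is close to $1/4$.

*Result 3. Take uniform $J$, $J'$, $b^x\ge0$ and $\phi\le\pi$, with $b^z=0$. Let $\epsilon=b^x+(\pi-\phi)/2$ satisfy $0<\epsilon\le c$, and let $|J'|\le\epsilon^2/J$. Use the state (2) with $\sin\theta_i=b^x/2J$. For $t\le e^N$,*

$$
\Big|\frac{F_{h\to0}}{F_{\rm HL}}-\frac14\Big|\le C\sqrt{\epsilon+\frac1N+\frac{N}{\epsilon t}}+C\sqrt N\Big(|\pi-\phi|+\Big|J'-\frac{(b^x)^2}{4J}\Big|\Big).\tag{7}
$$

*The last term is absent if $|\Omega\rangle$ is replaced by the dressed wall-free state $|\Omega_*\rangle$, which has only short-range correlations.*

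For $\phi=\pi$ and $J'=(b^x)^2/4J$, one translation-invariant drive therefore gives Heisenberg scaling from a product state for all large $N$. With $|\Omega_*\rangle$, this holds on an open, $N$-independent set of uniform parameters, including $J'=0$ with a fixed kick error. For $J'=b^x=0$ the kick error itself moves the wall, and the product state suffices up to $N\sim\epsilon^{-2}$.

Finally, we include longitudinal fields and a finite signal, which remove the free-fermion structure used so far.

*Result 4. Let $J_i'=0$ and $J_i=J$, and let the fields $b_i^z\in[-1,1]$ be arbitrary but known. Assume that $|e^{4ikJ}-1|\ge c/k$ for all integers $k\ge1$, as holds for $J=\pi/(4\sqrt2)$. For every $\delta>0$ there are fields $b_i^x=O(N^{-2})$ such that $|{\to}{\uparrow}\cdots{\uparrow}\rangle$ gives*

$$
F_h(t)\ge(1-\delta)F_{\rm HL}\qquad\text{for even }t\text{ with }C_\delta N^3\le t\le e^N.\tag{8}
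$$

*This holds whenever $|h|$, $|\pi-\phi|$ and the errors in $J_i,b_i^x,b_i^z$ are at most $c_\delta N^{-4}$. The single-spin readout works as in Result 2.*

By Eq. (4), this onset is again of optimal order for the given transverse strength.

***Conclusions.*** A short-range FTC can turn a product state into a Heisenberg-limited AC sensor as fast as locality permits, and can hold that precision for exponentially long times. The price is accuracy of control. We give up strong bond disorder, and for product inputs our tolerances shrink polynomially with $N$. The bulk period doubling that we prove concerns the wall-free states, not the whole spectrum. The constants are not optimized, the estimation is local, and the system is closed. It remains open whether a polynomial onset is possible under generic imperfections of fixed strength.

---

# Supplemental Material

We first reduce the QFI to the motion of one wall and then prove Results 1–4. We write $m=M/N$, so that $m|j\rangle=(1-2j/N)|j\rangle$, and $\mathcal W={\rm span}\{|1\rangle,\dots,|N-1\rangle\}$. Error terms $O(\cdot)$ are bounds in norm, uniform in $N$ and in time. Global phases of states are ignored.

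## Computation of the QFI

A kick equals $i^N(\prod_iX_i)\,e^{-i(\pi-\phi)\sum_iX_i/2}$. Move all factors $\prod_iX_i$ to the end of the evolution. This replaces $b_i^z$ by $(-1)^{\lfloor s\rfloor}b_i^z$ and $V$ by $\frac h2|\sin\pi s|M$, and it leaves the other terms unchanged. Let $U(s)$ be the propagator in this frame. Duhamel's formula gives

$$
\partial_hU(t)=-i\frac{Nt}{\pi}U(t)\,\bar m,
$$

with $M(s)=U(s)^\dagger MU(s)$. This proves Eq. (3). Note that $\|\bar m\|\le1$.

**Two-branch criterion.** Suppose that a unitary $\hat D$ changes each Pauli operator of spin 1 by $O(\xi)$. Suppose also that, with $m'=\hat D^\dagger\bar m\hat D$,

$$
\hat D^\dagger|\psi\rangle=\frac{|0\rangle+|1\rangle}{\sqrt2}+O(\xi),\qquad\langle0|m'|0\rangle=1-O(\xi),\qquad\langle1|m'|1\rangle=-1+O(\xi).\tag{S1}
$$

Since $(1\mp m')^2\le2(1\mp m')$, we have $m'|0\rangle=|0\rangle+O(\sqrt\xi)$ and $m'|1\rangle=-|1\rangle+O(\sqrt\xi)$. Hence $F_h\ge[1-O(\sqrt\xi)]F_{\rm HL}$.

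Suppose further that $\hat D^\dagger U(t)\hat D$ returns $|0\rangle$ and $|1\rangle$ to themselves up to $O(\xi)$, with relative phase $\chi$. Measure $\Sigma=\cos\chi\,Y_1-\sin\chi\,X_1$. Then

$$
\partial_h\langle\Sigma\rangle=2\,{\rm Re}\langle\psi|U^\dagger\Sigma\,\partial_hU|\psi\rangle=\frac{2Nt}{\pi}\big[1+O(\sqrt\xi)\big].
$$

A measurement with outcomes $\pm1$ has Fisher information at least $(\partial_h\langle\Sigma\rangle)^2$. This readout therefore obeys the same bound.

**Light cone.** In the interaction picture of all terms diagonal in $Z$, the generator is a sum of terms on at most four consecutive spins. Each term has time-integrated norm $O(\epsilon t)$. By the Lieb–Robinson bound [18], for $s\le t$ the operator $Z_i(s)$ is within $Ce^{C\epsilon t-r}$ of one supported within distance $r$ of $i$. In a product state, therefore,

$$
|{\rm cov}(Z_i(s),Z_j(s))|\le\min\{1,\,Ce^{C\epsilon t-|i-j|/2}\}.
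$$

Summing gives ${\rm var}\,M(s)\le CN(1+\epsilon t)$. The triangle inequality for standard deviations yields Eq. (4), and convexity of the QFI extends it to separable mixtures. If the truncation error is instead $Ct^Ce^{-cr}$, the same sum gives $F_h\le CNt^2\log t$.

## Dynamics with no AC field

Let $h=b_i^z=0$. Let $J_i-J$, $J_i'$, $b_i^x$ and $\pi-\phi$ all be $O(\epsilon)$, with $\epsilon$ small.

**Fermions.** Define $\gamma_{2j-1}=Z_j\prod_{i<j}X_i$ and $\gamma_{2j}=Y_j\prod_{i<j}X_i$. Then

$$
X_j=i\gamma_{2j-1}\gamma_{2j},\qquad Z_jZ_{j+1}=i\gamma_{2j}\gamma_{2j+1},\qquad Y_jY_{j+1}=-i\gamma_{2j-1}\gamma_{2j+2}.
$$

The fermions $a_j=(\gamma_{2j+1}+i\gamma_{2j})/2$, for $1\le j<N$, satisfy $a_j^\dagger a_j=(1-Z_jZ_{j+1})/2$ and $a_j^\dagger|0\rangle=|j\rangle$. We identify their creation operators with the basis of $\mathcal W$.

Give the complex span of the $\gamma_k$ the inner product $(f,g)=\{f^\dagger,g\}$. The operator norm of $f$ is at most $(f,f)^{1/2}$. One period acts on this space by the unitary $\mathsf Rf=UfU^\dagger$, where $U=U(1)$. At $\epsilon=0$ the map $\mathsf R_0$ has three distinct eigenvalues:

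- $e^{2iJ}$ on the $a_j^\dagger$;
- $e^{-2iJ}$ on the $a_j$;
- $1$ on the edge modes $\gamma_1,\gamma_{2N}$.

Call the corresponding projectors $P_+^0,P_-^0,P_e^0$.

**Dressing.** Let $x$ be the diagonal matrix with entries $x_k=\lfloor k/2\rfloor$. It commutes with $\mathsf R_0$. The norm

$$
\|B\|_*=\max\{\|B\|,\|e^xBe^{-x}\|,\|e^{-x}Be^x\|\}
$$

is submultiplicative and invariant under adjoints. The generators of $\mathsf R$ are banded, so $\|\mathsf R-\mathsf R_0\|_*=O(\epsilon)$. Expanding the resolvent on three fixed circles shows that the spectral projectors of $\mathsf R$ obey $\|P_\alpha-P_\alpha^0\|_*=O(\epsilon)$. Following Ref. [19], put

$$
S=\sum_\alpha P_\alpha P_\alpha^0,\qquad D=S(S^\dagger S)^{-1/2}.\tag{S2}
$$

Then $D$ is unitary, $DP_\alpha^0=P_\alpha D$, and $\|D-1\|_*=O(\epsilon)$. It is real in the basis $\gamma_k$, because complex conjugation exchanges the labels $\pm$. Thus $B=\log D$ is real and antisymmetric, with $|B_{kl}|\le C\epsilon e^{-|x_k-x_l|}$.

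The spin unitary $\hat D=\exp(\frac14\sum_{kl}B_{kl}\gamma_k\gamma_l)$ implements $D$, meaning that $\hat Df\hat D^\dagger=Df$. Each $\gamma_k\gamma_l$ acts only on the interval of spins between its two sites. Summing the exponential tails shows that $\hat D$ changes every single-spin Pauli operator by $O(\epsilon)$. By the Lieb–Robinson bound, $|\Omega_*\rangle=\hat D|0\rangle$ has exponentially decaying correlations.

The map $D^{-1}\mathsf RD$ is block diagonal. It acts on $\mathcal W$ by a unitary $u$, and it rotates the edge modes by an angle $\Delta$. Its $\|\cdot\|_*$ distance from $\mathsf R_0$ is $O(\epsilon)$, and the edge modes sit at $x=0$ and $x=N$. Hence $|\Delta|\le C\epsilon e^{-N}$.

A spin unitary is fixed, up to a phase, by its action on the $\gamma_k$. Therefore $\hat D^\dagger U\hat D=\Gamma\,e^{\pm\Delta\gamma_1\gamma_{2N}/2}$, where the two factors commute, $\Gamma|0\rangle=|0\rangle$, and $\Gamma=u$ on $\mathcal W$. Within one period, $m$ changes by $O(\epsilon)$. For $t\le e^N$ we obtain

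$$
\hat D^\dagger U^t\hat D=\Gamma^t+O(\epsilon),\qquad\hat D^\dagger\bar m\hat D=\frac1t\sum_{n=0}^{t-1}\Gamma^{-n}m\,\Gamma^n+O(\epsilon).\tag{S3}
$$

If $\Delta=0$, these relations hold for all $t$.

## Role of initial states

**Factorizing couplings.** We use the conjugation method of Ref. [16]. Let $\mu_j$ and $w_j-J$ be $O(\epsilon)$. Put $\Lambda=\prod_je^{\mu_jX_j/2}$ and $L_j=\Lambda a_j\Lambda^{-1}$. The $L_j$ anticommute with each other and annihilate $\Lambda|0\rangle\propto|\Omega\rangle$. Explicitly, $L_j=(L_j'+iL_j'')/2$, with

$$
L_j'={\rm ch}_{j+1}\gamma_{2j+1}-{\rm sh}_j\gamma_{2j-1},\qquad L_j''={\rm ch}_j\gamma_{2j}-{\rm sh}_{j+1}\gamma_{2j+2}.
$$

Expanding $L_j^\dagger L_j=\frac i2L_j'L_j''+{\rm const}$ shows that the static Hamiltonian with couplings (5) is $H=-2\sum_jw_jL_j^\dagger L_j+{\rm const}$. The only nonzero anticommutators, up to adjoints, are

$$
\{L_j,L_j^\dagger\}=d_j=\tfrac12(\cosh2\mu_j+\cosh2\mu_{j+1}),\qquad\{L_{j-1},L_j^\dagger\}=-\tfrac12\sinh2\mu_j.
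$$

Label this chain, at $\phi=\pi$, by "ref". We have $[H,L_k^\dagger]=-2\sum_jw_jL_j^\dagger\{L_j,L_k^\dagger\}$. The $L_j^\dagger$ thus span an invariant space of dimension $N-1$, on which the generator is $-2J+O(\epsilon)$. This space is the range of $P_+^{\rm ref}$, and the $L_j$ span the range of $P_-^{\rm ref}$. The orthogonal complement anticommutes with all $L_j$ and $L_j^\dagger$, so it commutes with $H$. Hence $\Delta^{\rm ref}=0$.

Now choose $w_j=J/d_j$ and $\mu_1=\mu_N=0$, and put $\ell_j=L_j^\dagger/\sqrt{d_j}$. Then

$$
[H,\ell_j]=-2J\ell_j+g_j\ell_{j-1}+g_{j+1}\ell_{j+1},\qquad g_j=\frac{J\sinh2\mu_j}{\sqrt{d_{j-1}d_j}},
$$

with $g_1=g_N=0$. Any real profile with $|g_j|\le\epsilon$ can be realized. Indeed, in the variables $y_j=\sinh2\mu_j$, the map $y_j\mapsto(g_j/J)\sqrt{d_{j-1}d_j}$ is continuous and sends the cube $|y_j|\le2\epsilon/J$ into itself. It therefore has a fixed point.

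Define the hopping matrix

$$
\mathsf G=\sum_{j=2}^{N-1}g_j\big(|j-1\rangle\langle j|+|j\rangle\langle j-1|\big).
$$

The map $a_j^\dagger\mapsto\ell_j$ is within $O(\epsilon)$ of the inclusion, and it intertwines $\mathsf R^{\rm ref}$ with $e^{2iJ}e^{-i\mathsf G}$. If the actual parameters differ from the reference ones by at most $\eta\le\epsilon$, then $\|\mathsf R^n-(\mathsf R^{\rm ref})^n\|\le Cn\eta$. Since $D=1+O(\epsilon)$,

$$
\|e^{-2iJn}u^n-e^{-in\mathsf G}\|\le C(\epsilon+n\eta)\qquad\text{for all }n\ge0.\tag{S4}
$$

**Distance to the dressed state.** Consider any reference chain (5). Let $\sigma^2$ be the sum of the squared differences between the actual and reference couplings, plus $N(\pi-\phi)^2$. Duhamel's formula and the resolvent identity bound the Hilbert–Schmidt distance by $\|P_--P_-^{\rm ref}\|_2\le C\sigma$.

The $Da_j$ form an orthonormal basis of the range of $P_-$, and the range of $P_-^{\rm ref}$ annihilates $|\Omega\rangle$. The mean number of walls in $\hat D^\dagger|\Omega\rangle$ is therefore

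$$
\sum_j\|(Da_j)|\Omega\rangle\|^2\le\|(1-P_-^{\rm ref})P_-\|_2^2\le C\sigma^2.
$$

Also $(1-Z_1)\hat D^\dagger|\Omega\rangle=O(\epsilon)$. The only configuration with no wall and $Z_1=1$ is $|0\rangle$. Thus $\hat D^\dagger|\Omega\rangle=|0\rangle+O(\epsilon+\sigma)$, and

$$
\hat D^\dagger|\psi\rangle=\frac{|0\rangle+|1\rangle}{\sqrt2}+O(\epsilon+\sigma).\tag{S5}
$$

If $|\Omega_*\rangle$ is used in Eq. (2), this holds without the term $\sigma$.

## FTC sensor

The following lemma holds the wall near the far end for all times, while requiring accurate dynamics only over a time of order $N/\epsilon$.

**Trapping lemma.** *For each $\xi\in(0,1)$ there are $\xi',A>0$ with the following property. For all large $N$ and all $0<\epsilon\le1$ there is a hopping matrix $\mathsf G$ with $|g_j|\le\epsilon$. Put $n_1=\lceil AN/\epsilon\rceil$, and let $u$ be any unitary on $\mathcal W$ with $\|u^n-e^{-in\mathsf G}\|\le\xi'$ for $0\le n\le n_1$. Then:*

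*(a) $t^{-1}\sum_{n<t}\langle1|u^{-n}mu^n|1\rangle\le-1+\xi$ for all $t\ge4n_1/\xi$.*

*(b) For every $P$, at least $P/A$ integers $n\in[0,P]$ satisfy $\|u^n|1\rangle-|1\rangle\|\le\xi$.*

*(c) There is an integer $\tau\le n_1$ such that $e^{-in\mathsf G}|1\rangle$ is within $\xi$ of $|1\rangle$, up to a phase, for all multiples $n$ of $\tau$.*

**Construction.** Take $K\in\{K_0,K_0+1\}$ so that $n_B=N-K$ is odd. In this proof, implicit constants may depend on $K_0$.

Let $e_p=p-(K+1)/2$ for $p=1,\dots,K$. Let $Q$ be the Jacobi matrix of the uniform measure on these points, that is, multiplication by the variable in the basis of orthonormal polynomials. By symmetry it has zero diagonal. Call its off-diagonal entries $q_1,\dots,q_{K-1}$. Its eigenvectors $\varphi_p$ all have first component $K^{-1/2}$.

Give the bulk sites $2,\dots,n_B+1$ of $\mathcal W$ the uniform hopping $\epsilon$. This segment has energies $2\epsilon\cos k$, with $k\in\frac{\pi}{n_B+1}\{1,\dots,n_B\}$. Its modes have end amplitudes $\pm\zeta\sin k$, where $\zeta=\sqrt{2/(n_B+1)}$. There is one zero mode $z$. The $r$th level on either side of it has modulus at least $4\epsilon r/N$.

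Let $\mathcal K$ be the span of $|1\rangle$, $z$ and the last $K-2$ sites. Put $\lambda=\kappa\epsilon/N$, where $\kappa$ is small and $\tau=2\pi/\lambda$ is an integer. The latter condition changes $\kappa$ by at most a factor of two. Choose

$$
g_2=\lambda q_1/\zeta,\qquad g_{n_B+2}=\pm\lambda q_2/\zeta,\qquad g_{n_B+j}=\lambda q_j\quad(3\le j<K),
$$

with the sign such that the compression of $\mathsf G$ to $\mathcal K$ is $\lambda Q$. For small $\kappa$, all $|g_j|\le\epsilon$.

**Spectrum.** Write $\mathsf G=\lambda Q+\mathsf G_B+\mathsf V+\mathsf V^\dagger$. Here $\mathsf G_B$ acts on $\mathcal K^\perp$, and $\mathsf V$ maps $\mathcal K$ to $\mathcal K^\perp$. The matrix elements of $\mathsf V$ in the bulk modes are $O(\lambda)$, so

$$
\|\mathsf G_B^{-1}\mathsf V\|^2=O\Big(\lambda^2\sum_{r\ge1}\frac{N^2}{\epsilon^2r^2}\Big)=O(\kappa^2).
$$

Both ends of the bulk, and $z$, lie on one sublattice, and $\mathsf G_B^{-1}$ exchanges the two sublattices. Hence $\mathsf V^\dagger\mathsf G_B^{-1}\mathsf V=0$. This gives the exact factorization

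$$
\mathsf G=\Theta^\dagger(\lambda Q\oplus\mathsf G_B)\Theta,\qquad\Theta=1+\mathsf G_B^{-1}\mathsf V.
$$

By Ostrowski's theorem [20], such a congruence multiplies each ordered eigenvalue by a number between the extreme eigenvalues of $\Theta^\dagger\Theta$. So $\mathsf G$ has $K$ eigenvalues $E_p=\lambda[e_p+O(\kappa)]$, and all others have modulus at least $2\lambda/\kappa$. Each $E_p$ is thus separated from the rest of the spectrum by at least $\lambda/2$. Moreover,

$$
(\mathsf G-\lambda e_p)\Theta^{-1}\varphi_p=\lambda e_p\mathsf G_B^{-1}\mathsf V\varphi_p=O(\lambda\kappa),
$$

so the eigenvector for $E_p$ is $\varphi_p+O(\kappa)$.

We can make these levels exactly equidistant. Repeat the construction with nodes $e_p+r_p$, where $r_{K+1-p}=-r_p$ and $|r_p|\le1/8$. All estimates are uniform in $r$, and $E_p/\lambda=e_p+r_p+\rho_p(r)$ with $\rho$ continuous and $O(\kappa)$. Because $\mathsf G$ is bipartite, $\rho$ has the same antisymmetry as $r$. Brouwer's theorem gives a solution of $r=-\rho(r)$, and we use this $r$ from now on. Then $E_p=\lambda e_p$. Since $|1\rangle=K^{-1/2}\sum_p\varphi_p$, part (c) follows.

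**Long times.** Put $\omega=\xi'+\kappa+1/(\kappa A)$. By the hypothesis and the level separation, $n_1^{-1}\sum_{n<n_1}e^{inE_p}u^n$ is within $O(\omega)$ of $|\varphi_p\rangle\langle\varphi_p|$. This operator is normal and commutes with $u$. For small $\omega$ it has a simple eigenvalue near 1, whose eigenvector $\varphi_p+O(\omega)$ must be an eigenvector of $u$. Call the corresponding eigenphase of $u$ $\chi_p$. For all $n\ge0$ and $0\le n'<n_1$,

$$
u^{n+n'}|1\rangle=K^{-1/2}\sum_pe^{in\chi_p-in'E_p}\varphi_p+O(\omega).\tag{S6}
$$

On averaging over $n'$, the cross terms in the expectation of $m$ are $O(\omega)$. The diagonal terms sum to

$$
K^{-1}{\rm tr}_{\mathcal K}\,m\le-1+4/K+2K/N,
$$

because $m\le-1+2K/N$ on the last $K-2$ sites. Divide $[0,t)$ into blocks of length $n_1$. The incomplete block adds at most $2n_1/t\le\xi/2$ to the bound. Choosing in turn $K_0$ large, $\kappa$ and $\xi'$ small, and $A$ and $N$ large proves (a).

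For (b), divide the torus of phases $(n\chi_p)_p$ into $\lceil4\pi/\xi\rceil^K$ equal boxes, and take $A$ at least this large. Some box contains at least $P/A$ of the integers $n\in[0,P]$. Subtracting the smallest of them gives as many integers with $|e^{in\chi_p}-1|\le\xi/2$ for all $p$. Equation (S6) completes the proof. ∎

**Proof of Results 1 and 2.** Take $\xi=c\delta^2$ and the constants $\xi',A$ of the lemma. Fix $\epsilon$, independently of $N$, with $C\epsilon\le\min(\xi,\xi'/2)$. Realize the lemma's $\mathsf G$ by couplings (5).

For errors $\eta\le c_\delta/N$, Eq. (S4) shows that $e^{-2iJ}u$ satisfies the hypothesis of the lemma. Also $\sigma\le C\sqrt N\eta\le\xi$. Equations (S3) and (S5), together with part (a), give Eq. (S1) for $4n_1/\xi\le t\le e^N$. The two-branch criterion proves Eq. (6). Part (b) supplies the readout times, after discarding those before the onset.

For $\eta=0$ we have $\Delta=0$, so there is no upper limit on $t$. In that case Eq. (S4) and part (c) give the readout at all multiples of $\tau$. For a static field without kicks, only the weight $|\sin\pi s|$ in $\bar m$ and the normalization change. ∎

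## Uniform sensor

We prove Result 3 with a conjugate operator, in the spirit of Ref. [21]. Let $\mathsf T$ be the hopping matrix with all $g_j=1$, and put $v=(4-\mathsf T^2)^{1/2}$. Define

$$
\mathsf A=i\sum_{j=1}^{N-2}f_j\big(|j+1\rangle\langle j|-|j\rangle\langle j+1|\big),\qquad f_j=\frac{(j+\frac12)(N-j-\frac12)}{N}.
$$

Then $\|\mathsf A\|\le N/2$ and $f_j-f_{j-1}=1-2j/N$. The matrix $i[\mathsf T,\mathsf A]$ has entries $f_{j+1}-f_j$ between $j$ and $j+2$. Its diagonal entries are $-2(f_j-f_{j-1})$ in the bulk, and $-2f_1$ and $2f_{N-2}$ at the ends. Comparing entries gives

$$
i[\mathsf T,\mathsf A]=-mv^2+O(1/N).\tag{S7}
$$

Let $\mathsf A$ act by the same matrix on the $a_j$ as on the $a_j^\dagger$, and by zero on the edge modes. It then commutes with $\mathsf R_0$. The norm $\|B\|_{\mathsf A}=\|B\|+\|[\mathsf A,B]\|$ is submultiplicative and invariant under adjoints.

The generators associated with $\sum_jX_j$ and $\sum_jY_jY_{j+1}$ have bounded $\|\cdot\|_{\mathsf A}$ norm. This is because they are banded and translation invariant in the bulk, while $f_j$ has bounded increments and is bounded near the ends. The series defining Eq. (S2) therefore converge in this norm as well, and

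$$
D^{-1}\mathsf RD=\mathsf R+[\mathsf R_0,D-1]+O(\epsilon^2)\qquad\text{in }\|\cdot\|_{\mathsf A}.
$$

The commutator has no block on $\mathcal W$. The block of $[\sum_jX_j,\,\cdot\,]$ on $\mathcal W$ is $\mathsf T$. Hence

$$
u=e^{2iJ}(1-i\epsilon\mathsf T+\mathsf E),\qquad\|\mathsf E\|_{\mathsf A}=O(\epsilon^2).\tag{S8}
$$

Equations (S7) and (S8) give

$$
u^\dagger\mathsf Au-\mathsf A=u^\dagger[\mathsf A,u]=-\epsilon\,mv^2+O(\epsilon^2+\epsilon/N).
$$

By Eq. (S8), $\mathsf T$ is also within $O(\epsilon)$ of $i(e^{-2iJ}u-1)/\epsilon$, which commutes with $u$. Thus $u^{-n}v^2u^n=v^2+O(\epsilon)$ for every $n$.

Put $\mathsf m=t^{-1}\sum_{n<t}u^{-n}mu^n$. Conjugating the last display by $u^n$ and summing over $n$ gives a telescoping sum, so

$$
\|\mathsf mv^2\|\le C\rho,\qquad\rho=\epsilon+\frac1N+\frac{N}{\epsilon t}.
$$

It follows that $\|\mathsf mv\|^2=\|\mathsf mv^2\mathsf m\|\le C\rho$. The eigenvectors of $\mathsf T$ have weight $(2/N)\sin^2k$ on $|1\rangle$, and $v=2\sin k$ on them. So $\|v^{-1}|1\rangle\|^2\le1/2$, and $\|\mathsf m|1\rangle\|\le C\sqrt\rho$.

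By Eq. (S3), the dressed $\bar m$ therefore maps $|0\rangle$ to $|0\rangle+O(\epsilon)$ and $|1\rangle$ to $O(\sqrt\rho)$. With Eq. (S5), ${\rm var}(\bar m)=\frac14+O(\sqrt\rho+\sigma)$.

Take as reference the uniform chain with $\tanh\mu=b^x/2J$ and $w=J/\cosh^2\mu$. It has couplings $J$ and $(b^x)^2/4J$, and fields $b^x$ that are halved at the two ends. Thus $\sigma$ is at most $C\epsilon$ plus the last term of Eq. (7). ∎

## Sensor with longitudinal fields

To prove Result 4, take $\xi=c\delta^2$ and the matrix $\mathsf G$ of the trapping lemma, with $\epsilon=\alpha/N^2$. The small constant $\alpha$ is fixed below. Choose

$$
b_1^x=b_N^x=0,\qquad b_j^x=\frac{g_j}{2\,{\rm sinc}\,b_j^z},\qquad{\rm sinc}\,b=\frac{\sin b}{b}.
$$

Let $|h|$ and all errors be at most $\eta=\alpha^2/N^4$. Put $W=U(2)$.

If only $J$ and the $b_i^z$ are kept, the fields cancel over two periods. The propagator is then $W_0\propto e^{4iJ\mathcal N}$, where $\mathcal N$ counts walls. By the assumption on $J$, the eigenvalues for $\mathcal N=0$ and $\mathcal N=1$ are each at distance at least $c/N$ from all others.

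**Short times.** First omit $h$ and the errors. In the interaction picture of the diagonal terms, the raising operator of spin $j$ is multiplied by

$$
e^{2iJs(Z_{j-1}+Z_{j+1})}\,e^{2ib_j^z\vartheta(s)},
$$

where $\vartheta$ is the triangular wave of period two between 0 and 1. For antiparallel neighbors this factor has mean $e^{ib_j^z}{\rm sinc}\,b_j^z$. For parallel neighbors its time integral is a geometric sum with ratio $e^{\pm8iJ}\ne1$, and is bounded.

The generator is therefore $\bar H+\dot\Phi(s)$, with $\Phi(0)=0$. Both $\bar H$ and $\Phi$ are sums of three-spin terms of norm $O(\epsilon)$. The operator $\bar H$ preserves $\mathcal W$. There $2\bar H=\mathsf G$, after a change of the phases of the $|j\rangle$ that affects neither $m$ nor $|1\rangle$.

Changing frame by $e^{i\Phi}$ turns the generator into $\bar H+O(N\epsilon^2)$, since the remainder is bounded by commutators of two sums of local terms. Restoring $h$ and the errors by Duhamel's formula gives

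$$
\|W^n-W_0^ne^{-2in\bar H}\|\le C(N\epsilon+nN\epsilon^2+nN\eta)\le CA\alpha\qquad(n\le n_1).\tag{S9}
$$

**Long times.** Multiply the transverse fields, $h$, and the errors in $J_i$ and $\phi$ by a complex number $z$. Keep the actual $b_i^z$. For $|z|\le4$ we have $\|W(z)-W_0\|\le C\alpha/N$.

Integrate the resolvent on circles of radius $c/2N$. For $k=0,1$ this gives analytic projectors $P_k(z)$, within $O(\alpha)$ of the projectors on $\mathcal N=k$. Cauchy's estimate gives $P_k'=O(\alpha)$ for $|z|\le3$. Define Kato's transport [19] by

$$
D_k'=[P_k',P_k]D_k,\qquad D_k(0)=1.
$$

It is analytic, is unitary for real $z$, equals $1+O(\alpha)$, and intertwines $P_k(0)$ with $P_k(z)$. Transported vectors $\psi_z$ are characterized by $P_k\psi_z=\psi_z$ and $P_k\psi_z'=0$. Let $w_k(z)$ be $D_k^{-1}WD_k$ restricted to $\mathcal N=k$.

We next show that $w_k$ almost conserves $Z_1$. The physical reason is that conservation of walls protects the edge spin [22].

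Treat the kick errors on different spins as independent parameters. The coefficient of $z^n$ in $w_k$ is a homogeneous polynomial of degree $n$ in the perturbation parameters. If $n<N$, each monomial omits both the transverse field and the kick error of some spin $j$. Its coefficient can be computed with those two parameters set to zero.

In that case $Z_j$ is conserved. For each value of $Z_j$, the propagator factorizes into left and right parts, and

$$
P_0=P_0^L\otimes P_0^R,\qquad P_1=P_1^L\otimes P_0^R+P_0^L\otimes P_1^R.
$$

A tensor product of transported vectors satisfies the characterization above, so the transport also factorizes. Hence $w_k$ conserves $Z_j$ and the number $\mathcal N_L$ of walls to the left of $j$. It therefore conserves $Z_1=(-1)^{\mathcal N_L}Z_j$.

Thus $[Z_1,w_k(z)]$ has a zero of order at least $N$ at $z=0$, and it is bounded on $|z|\le3$. The Schwarz lemma gives $\|[Z_1,w_k(1)]\|\le C3^{-N}$.

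Taking the unitary polar factor of its block-diagonal part, we see that $w_k(1)$ is within $C3^{-N}$ of a unitary that commutes with $Z_1$. The block with $\mathcal N=0$ and $Z_1=1$ is spanned by $|0\rangle$. The block with $\mathcal N=1$ and $Z_1=-1$ is $\mathcal W$, and we call the unitary on it $u$. For $n\le e^N$ the accumulated error $C(e/3)^N$ is less than $\alpha$ when $N$ is large. Up to phases, for all unit vectors $\varphi\in\mathcal W$,

$$
W^n|0\rangle=|0\rangle+O(\alpha),\qquad W^n\varphi=u^n\varphi+O(\alpha).\tag{S10}
$$

**Proof of Result 4.** Choose $\alpha$ so that $CA\alpha\le\min(\xi,\xi')$. By Eqs. (S9) and (S10), $u$ satisfies the hypothesis of the trapping lemma after removal of a constant phase. Within two periods, $m$ changes by $O(\epsilon)$.

Part (a) and Eq. (S10) now give Eq. (S1), with $\hat D=1$, for even $t$ with $8n_1/\xi\le t\le e^N$. Since $n_1=\lceil AN^3/\alpha\rceil$, the two-branch criterion proves Eq. (8). Part (b) gives the single-spin readout. ∎
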